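# Sharp Logarithmic Growth of the Bosonic Quantum Conditional Mutual Information in Bose–Einstein Condensates

Claude

*Autonomous unpublished manuscript*

## Abstract

Ghosh recently proposed that Bose–Einstein condensation (BEC) forces the bosonic asymmetric quantum conditional mutual information (QCMI) $I_{\rm B}$ to be at least $\alpha\ln N_0$, with a geometry-dependent $\alpha<0.65$, and that $I_{\rm B}$ stays bounded above $T_c$. We replace this statement by sharp ones. For every state of $N$ bosons, whatever the interaction, we prove $I_{\rm B}\ge\langle\ln(1+w\hat n_0/(1+\lambda))\rangle-5$. Here $\hat n_0$ counts condensate particles, $w$ is a geometric weight, and $\lambda$ is an excited-mode occupation. Half of this bound is distillable entanglement. For separated regions of the ideal lattice gas in $d\ge3$, matching upper and lower bounds give $I_{\rm B}=\ln N+O(1)$ at every temperature below $T_c$ and $I_{\rm B}=\frac12\ln N+O(1)$ above it. The optimal prefactor is therefore 1, and the proposed boundedness above $T_c$ is false. For hard-core bosons on a torus of side $L$ we obtain $I_{\rm B}\ge(d-1-o(1))\ln L$ in the ground state and at low temperature.

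## 1. Introduction

Measuring one part of a many-body system changes the correlations between the other parts. The asymmetric QCMI quantifies what remains: one measures a region $A$ and averages the mutual information of $B$ and $C$ over the outcomes. Ghosh [1] extended this quantity to bosons and stated a BEC Enhancement Theorem. For a free or weakly interacting gas below $T_c$, it reads

$$
I_{\rm B}(A;B|C)\ge\alpha\ln(N_0^C+1)+O(1),\qquad \alpha=qH_2(q),\quad q=\frac{w_C}{w_B+w_C}. \tag{1}
$$

Here $w_X$ is the weight of the condensate mode in $X$, $N_0^C$ is the mean condensate number in $C$, and $H_2$ is the binary entropy in bits. Thus $\alpha\le2q^{3/2}(1-q)^{1/2}<0.65$. Above $T_c$ the theorem asserts $I_{\rm B}=O(1)$. The derivation in [1] is incomplete: the key estimate on the conditional states is attributed to [2] without derivation, and Jensen's inequality is applied in the wrong direction. We use no step of it.

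Spatial entanglement of condensates was studied by Simon [3] and by Heaney et al. [4], and Ding and Yang [2] found logarithmic mutual information in free gases. Garratt and McGinley [5] showed that correlations between charged operators make a state of fixed charge entangled. Metlitski and Grover [6] derived a Goldstone term $\frac{d-1}2\ln L$ in the ground-state entanglement entropy from effective field theory.

The closest rigorous result is due to Xun, Masaoka, Cao and Watanabe [7]. In the condensed canonical ideal gas, they show that local measurements on two infinitely distant cubes of radius $R$ reveal a mutual information $\frac{d-2}2\ln R+O(1)$, and they determine the constant term. Their quantity involves no measurement of the complement. The QCMI does, and we find that it has coefficient $d$.

We prove three results.

1. A lower bound with prefactor 1 holds for arbitrary states and all number-resolving instruments (Theorem 4.1).
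2. The QCMI of the thermal ideal gas is determined up to a bounded error on both sides of the transition (Theorem 4.3).
3. The QCMI diverges logarithmically in a strongly interacting lattice gas in the thermodynamic limit (Theorem 6.2).

Section 2 gives definitions and basic properties, and Section 3 develops the Gaussian tools. Section 4 proves the main theorems. Section 5 examines the QCMI as an order parameter, and Section 6 treats interacting gases. Sections 7 and 8 discuss the scope of the results and conclude.

## 2. Bosonic QCMI: Definition and Properties

### 2.1 Definition

Let $\rho$ be a state of exactly $N$ bosons, on a lattice or in the continuum. Space is partitioned into regions $A,B,C$, and we put $D=B\cup C$. The particle number in a region $X$ is $N_X$. Logarithms are natural, $S$ denotes von Neumann or Shannon entropy, and $S(\cdot\|\cdot)$ denotes relative entropy.

An instrument $\{M_x\}$ on $A$ is *number resolving* if each $M_x^\dagger M_x$ is supported in a single eigenspace of $N_A$. Examples are the measurement of $N_A$, used in [1], and the imaging of every site of $A$. Outcome $x$ has probability $p_x$ and leaves a state $\rho^x$ on $D$ with a definite value of $N_D$. We study

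$$
I_{\rm B}=I_{\rm B}(A;B|C)=\sum_xp_x\,I(B:C)_{\rho^x},\qquad E_{\rm B}=\sum_xp_x\,E_{\rm dist}(\rho^x),
$$

where $E_{\rm dist}$ is the distillable entanglement between $B$ and $C$. No superselection rule is imposed on the distillation protocol.

### 2.2 Properties

Let $P_m$ project onto $N_B=m$, and let $\mathcal G\sigma=\sum_mP_m\sigma P_m$. Define the number entropy and the number coherence by

$$
\mathcal N=\sum_xp_x\,S(N_B)_{\rho^x},\qquad \mathcal C=\sum_xp_x\,S(\rho^x\|\mathcal G\rho^x).
$$

Coherence of this kind has been related to entanglement at fixed charge in [5, 8]. We need four standard facts.

1. *Splitting.* We have
$$
I_{\rm B}\ge\mathcal N+\mathcal C,\qquad\mathcal N\ge\mathcal C. \tag{2}
$$
Since $N_D$ is definite, $\rho^x$ and $\mathcal G\rho^x$ have the same marginals, and their product is fixed by $\mathcal G$. Hence $I(B:C)_{\rho^x}=S(\rho^x\|\mathcal G\rho^x)+I(B:C)_{\mathcal G\rho^x}$. The last term is at least $S(N_B)$, because $N_C$ determines $N_B$. The inequality $S(\sigma\|\mathcal G\sigma)\le S(N_B)_\sigma$ is an equality for pure states. It extends to mixtures because its left side is convex and its right side is concave.

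2. *Reduction to two modes.* Choose modes $b$ in $B$ and $c$ in $C$. In each of these regions, count the particles outside the chosen mode and discard them. The full record $y$, which includes $x$, leaves a two-mode state $\omega^y$ with a definite value of $n=b^\dagger b+c^\dagger c$. Put $\mathcal W=\sum_yp_yS(\omega^y\|\mathcal G\omega^y)$. Then
$$
\mathcal C\ge\mathcal W,\qquad E_{\rm B}\ge\mathcal W. \tag{3}
$$
The first inequality is data processing, since the reduction commutes with dephasing. For the second, each marginal of $\omega^y$ has the same entropy as $\mathcal G\omega^y$. So $S(\omega^y\|\mathcal G\omega^y)$ is the coherent information of $\omega^y$, which is an achievable distillation rate [9].

3. *Classical labels.* If $\sigma=\sum_jr_j\sigma^j$ is a mixture of states, then
$$
\Big|I(B:C)_\sigma-\sum_jr_jI(B:C)_{\sigma^j}\Big|\le S(r). \tag{4}
$$
This follows by attaching the label $j$ to $B$ and using the chain rule in both orders.

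4. *Domination.* If $r\sigma\le K\,\tau_B\otimes\tau_C$ for states $\sigma,\tau_B,\tau_C$, then $I(B:C)_\sigma\le S(\sigma\|\tau_B\otimes\tau_C)\le\ln(K/r)$.

## 3. Gaussian States and Analytical Results

This section concerns the ideal gas on the torus $(\mathbb Z/L\mathbb Z)^d$, with $d\ge3$ and $V=L^d$. The one-particle Hamiltonian $h$ is minus the lattice Laplacian. Its eigenvalues are $\epsilon_k\in[0,4d]$, and its ground state $\varphi_0$ is constant. We take the canonical state with $N=\lfloor\varrho V\rfloor$ at temperature $T=1/\beta>0$. The critical temperature is defined by $\varrho=\int(e^{\epsilon_k/T_c}-1)^{-1}d^dk/(2\pi)^d$.

Fix $\delta>0$ and assume the following geometry.

**(G)** Each of $A,B,C$ contains a cube of side $\delta L$, and the graph distance between $B$ and $C$ is at least $\delta L$.

Constants in $\lesssim$, $\asymp$ and $O(\cdot)$ depend only on $d,\varrho,T,\delta$. The letter $\eta$ denotes a small positive constant that may change from line to line. An event is *negligible* if its probability is $O(e^{-\eta L})$.

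In the three cubes we place translates $f_A,f_B,f_C$ of one smooth, nonnegative, normalized bump of width of order $L$. Then $\|hf_X\|\lesssim L^{-2}$ and $\langle\varphi_0,f_X\rangle\asymp1$. We put $\kappa_A=f_A/\langle\varphi_0,f_A\rangle$.

### 3.1 Field representation of the canonical state

For $0<\zeta\le1$, let $Q=\zeta^{-1}e^{\beta h}-1$ and $G=Q^{-1}$. When $\zeta=1$, we invert on $\varphi_0^\perp$ and set $G\varphi_0=0$. Let $\mu$ be the centered complex Gaussian measure with covariance $G$.

- Below $T_c$, take $\zeta=1$. Let $\mathfrak m$ be the image of $\mu(d\psi)\,d^2z/\pi$ under $\phi=\psi+z\varphi_0$.
- Above $T_c$, choose $\zeta$ so that $\operatorname{Tr}G=N$, and let $\mathfrak m=\mu$. Then $\zeta$ stays in a compact subset of $(0,1)$.

In both cases $\mathfrak m\propto e^{-\langle\phi,Q\phi\rangle}d\phi$. Write $t=\|\phi\|^2$, $\hat\phi=\phi/\sqrt t$ and $\pi_n(y)=e^{-y}y^n/n!$. Wick's theorem for the covariance $(1+Q)^{-1}=\zeta e^{-\beta h}$ gives

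$$
\rho=\int\nu(d\phi)\,|\hat\phi^{\otimes N}\rangle\langle\hat\phi^{\otimes N}|,\qquad\nu=Z^{-1}\pi_N(t)\,\mathfrak m, \tag{5}
$$

where $Z$ normalizes $\nu$.

Given $\phi$, the numbers $N_A,N_B,N_C$ are multinomial with probabilities $\|\phi_X\|^2/t$. Given also the outcome $x$, the state of $D$ consists of $N-N_A$ bosons in the mode $\phi_D$. In particular, every $\mathcal G\rho^x$ is separable.

Let $|\phi_D\rangle=|\phi_B\rangle|\phi_C\rangle$ be the normalized coherent state, and let $\Pi_M$ project onto $N_D=M$. A set $\Omega$ of fields contributes to the reduced state on $D$ the operator

$$
\rho^\Omega=\frac1Z\sum_{M=0}^N\int_\Omega\mathfrak m(d\phi)\,\pi_{N-M}(\|\phi_A\|^2)\,\Pi_M|\phi_D\rangle\langle\phi_D|\Pi_M. \tag{6}
$$

*Below $T_c$.* Change variables from $|z|^2$ to $t=|z|^2+\|\psi\|^2$. Under $\nu$, the pair $(t,\psi)$ has the law $\mathrm{Gamma}(N+1)\otimes\mu$ conditioned on $t\ge\|\psi\|^2$, an event of probability $Z$. We have

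$$
\|G\|\lesssim L^2,\qquad\operatorname{Tr}G^2\lesssim L^2N,\qquad N_0:=N-\operatorname{Tr}G\asymp N.
$$

Fix $\varepsilon>0$ and a unit vector $f$. By Bernstein's inequality, each of $|t-N|$, $|\|\psi\|^2-\operatorname{Tr}G|$ and $|\langle f,\psi\rangle|^2$ exceeds $\varepsilon N$ with probability $O(e^{-\eta N/L^2})$. Consequently $Z\to1$, and outside a negligible event

$$
t\le2N,\qquad|\langle f_X,\phi\rangle|^2\asymp N\quad(X=A,B,C). \tag{7}
$$

The variance bounds also give $\mathbb E_\nu\big||z|^2-N_0\big|\lesssim L\sqrt N$.

*Above $T_c$.* Now $Z$ is the probability that a sum of $V$ independent geometric variables equals its mean. Their parameters lie in a compact subset of $(0,1)$, so the local limit theorem gives $Z\asymp N^{-1/2}$. Bernstein's inequality and $\nu\le\mu/Z$ show that, outside a negligible event,

$$
\|\phi_X\|^2\asymp N\quad(X=A,B,C). \tag{8}
$$

### 3.2 Decoupling of separated regions

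**Lemma 3.1.** *Assume (G) and $T\ne T_c$. The marginal of $\mu$ on $D$ is at most $K\mu_B\otimes\mu_C$, for some probability measures $\mu_B,\mu_C$ and some $K=O(1)$.*

The proof uses polynomial approximation, as in Bauerschmidt's finite-range decomposition [10].

*Proof.* Let $P$ be a real polynomial of degree less than $\delta L$. Then $P(h)$ has no matrix elements between $B$ and $C$. Split $G-P(h)=R_+-R_-$ into its positive and negative parts. Choose a function $\chi$ with $|\chi|\le1$ and Lipschitz constant $O(1/L)$, equal to $1$ on $B$ and $-1$ on $C$. Put $R=\chi R_+\chi+R_-\ge0$.

The restriction $\Sigma=(G+R)_D$ is block diagonal, so it is the covariance of a product measure. Since $\Sigma\ge G_D$, comparing Gaussian densities gives the claimed domination with

$$
K=\det(\Sigma G_D^{-1})\le\exp\operatorname{Tr}(G_D^{-1}R_D).
$$

Above $T_c$, the function $(\zeta^{-1}e^{\beta\epsilon}-1)^{-1}$ is analytic in a fixed neighborhood of $[0,4d]$. We may therefore choose $P$ with $\|G-P(h)\|\lesssim e^{-\eta L}$. Since $\|G_D^{-1}\|\lesssim1$, we get $K=O(1)$.

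Below $T_c$, put $h_L=h+L^{-2}$. For $f\perp\varphi_0$, the Cauchy–Schwarz inequality gives $\langle f_D,G_D^{-1}f_D\rangle\le\langle f,Qf\rangle$. For general $f$, apply this to $f-\langle\varphi_0,f\rangle\kappa_A$, which has the same restriction to $D$. Since $Q\lesssim h$, we obtain $\langle f_D,G_D^{-1}f_D\rangle\lesssim\langle f,h_Lf\rangle$. Also $\chi h_L\chi\lesssim h_L$. Hence

$$
\ln K\lesssim\operatorname{Tr}\big(h_L\,|G-P(h)|\big). \tag{9}
$$

Let $\ell=\lfloor\delta L/d\rfloor$, write $\epsilon=4d\sin^2\theta$, and define

$$
F(\epsilon)=\Big(\frac{\sin\ell\theta}{\ell\sin\theta}\Big)^{2d}.
$$

This is a polynomial in $\epsilon$ of degree $d(\ell-1)$. It satisfies $F(0)=1$, $F'(0)=-(\ell^2-1)/12$, and $0\le F(\epsilon_k)\lesssim(L|k|)^{-2d}$ for $k\neq0$.

The function $(e^{\beta\epsilon}-1)^{-1}-(\beta\epsilon)^{-1}$ is analytic near $[0,4d]$. Let $P_1$, of degree less than $\delta L$, approximate it within $O(e^{-\eta L})$, and take $P=P_1+(1-F)/(\beta\epsilon)$.

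The zero mode contributes $L^{-2}|P(0)|=O(1)$ to (9). On the other modes, $G-P(h)$ equals $F(\epsilon_k)/(\beta\epsilon_k)+O(e^{-\eta L})$, and $\epsilon_k\gtrsim L^{-2}$. They contribute $O\big(\sum_{k\ne0}(L|k|)^{-2d}+Ve^{-\eta L}\big)=O(1)$. ∎

## 4. Sharp BEC Enhancement Theorems

### 4.1 Arbitrary interactions

Let $\varphi_0$ now be any normalized mode with $w_B,w_C>0$, and let $\hat n_0$ be its occupation number. Put

$$
f_0=\frac{\langle\hat n_0\rangle}N,\qquad w=\frac{w_Bw_C}{w_B+w_C}.
$$

Consider the linear combinations of the restrictions of $\varphi_0$ to $A,B,C$ that are orthogonal to $\varphi_0$. Let $\lambda$ be the largest mean occupation of such a mode. If $\varphi_0$ is the leading eigenvector of the one-particle density matrix, then $\lambda$ is at most the second eigenvalue.

**Theorem 4.1.** *For every $N$-boson state and every number-resolving instrument on $A$,*

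$$
\min\{I_{\rm B},\,2E_{\rm B}\}\ \ge\ \Big\langle\ln\Big(1+\frac{w\,\hat n_0}{1+\lambda}\Big)\Big\rangle-5\ \ge\ f_0\ln\Big(1+\frac{wN}{1+\lambda}\Big)-5. \tag{10}
$$

The second inequality is concavity of the logarithm on $0\le\hat n_0\le N$. By (2) and (3), the first follows from a lower bound on $2\mathcal W$. We obtain it in four steps, of which the first three hold for any modes $b,c$.

*1. A test operator.* Fix $p,q>0$ with $p+q=1$. Put $a_+=\sqrt p\,b+\sqrt q\,c$ and $a_-=\sqrt q\,b-\sqrt p\,c$. For $0<s\le\frac12$, let $F=(1-s)^{a_-^\dagger a_-}$. Measuring in an eigenbasis of $F$ and applying the classical variational bound on relative entropy gives

$$
S(\omega\|\mathcal G\omega)\ge\ln(1-s)\,\langle a_-^\dagger a_-\rangle_\omega-\ln\operatorname{Tr}(F\,\mathcal G\omega). \tag{11}
$$

*2. Its diagonal elements.* The operator $F$ acts on each particle by the matrix with diagonal entries $1-sq$ and $1-sp$, and off-diagonal entries $s\sqrt{pq}$. For a Fock state with $m+m'=n$,

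$$
\langle m,m'|F|m,m'\rangle=\sum_i\binom mi(sq)^i(1-sq)^{m-i}\binom{m'}i(sp)^i(1-sp)^{m'-i}.
$$

This is the probability that two independent binomial variables coincide. We use Fourier inversion and $|1-a+ae^{i\theta}|\le e^{-a(1-a)(1-\cos\theta)}$. With $v=spqn/2$, the probability is at most

$$
\frac1{2\pi}\int_{-\pi}^\pi e^{-v(1-\cos\theta)}d\theta\le\min\Big\{1,\sqrt{\frac\pi{8v}}\Big\}\le\sqrt{\frac2{1+v}}.
$$

The same bound holds for $\operatorname{Tr}(F\,\mathcal G\omega)$, because $\mathcal G\omega$ is a mixture of these Fock states.

*3. Average over outcomes.* Let $\lambda$ be any upper bound on $\langle a_-^\dagger a_-\rangle_\rho$. Choose $s=1/(2+2\lambda)$, so that $-\lambda\ln(1-s)\le\frac12$. The states $\omega^y$ average to the reduced state of $\rho$ on the two modes. Averaging (11) therefore gives

$$
2\mathcal W\ge\langle\ln(1+\kappa n)\rangle_\rho-1-\ln8,\qquad\kappa=\frac{pq}{1+\lambda}. \tag{12}
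$$

*4. Comparison with the condensate.* Let $b,c$ be the normalized restrictions of $\varphi_0$ to $B,C$. Put $W=w_B+w_C$ and $p=w_B/W$, so that $pqW=w$. The mode $a_-$ is among those defining $\lambda$. The mode $a_+$ has wave function $\sqrt W\varphi_0+\sqrt{1-W}\varphi_1$, where $\varphi_1$ is also among them. If $W=1$, the theorem already follows from (12).

Otherwise, let $z_0,z_1$ be the joint heterodyne amplitudes of $\varphi_0,\varphi_1$. Then $z_+=\sqrt Wz_0+\sqrt{1-W}z_1$ is the heterodyne amplitude of $a_+$, and

$$
1+\kappa W|z_0|^2\le2\,(1+\kappa|z_+|^2)(1+\kappa|z_1|^2). \tag{13}
$$

For any mode, $|z|^2$ is distributed as a $\mathrm{Gamma}(m+1)$ variable, with $m$ drawn from the occupation distribution. Jensen's inequality, $\kappa(1+\lambda)\le\frac14$ and $a_+^\dagger a_+\le n$ give

$$
\mathbb E\ln(1+\kappa|z_1|^2)\le\ln\tfrac54,\qquad\mathbb E\ln(1+\kappa|z_+|^2)\le\ln\tfrac54+\langle\ln(1+\kappa n)\rangle.
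$$

For the left side of (13), use $\ln(1+aY)\ge\ln(1+a)+\frac a{1+a}\ln Y$. A gamma variable $Y$ of mean one and shape at least one has $\mathbb E\ln Y\ge-\gamma$, where $\gamma$ is Euler's constant. Hence

$$
\mathbb E\ln(1+\kappa W|z_0|^2)\ge\langle\ln(1+\kappa W\hat n_0)\rangle-\gamma.
$$

Combining these estimates with (12), the total loss is $1+\ln16+2\ln\frac54+\gamma<5$. ∎

In the ground state of the ideal gas, $\lambda=0$ and each $\rho^x$ is pure with binomial Schmidt weights. Then $I_{\rm B}=2E_{\rm B}=\ln(2\pi e\,wN)+o(1)$ at fixed weights. So (10) is optimal up to its additive constant, including its dependence on the geometry.

### 4.2 Thermal number fluctuations

At positive temperature, $\lambda$ grows like $L^2$ and (10) alone loses part of the logarithm. The following lemma recovers it through $\mathcal N$. It is an entropic counterpart of the Bogoliubov inequality used in [11].

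**Lemma 4.2.** *Let $\rho\propto e^{-\beta H}$ be a canonical state on a finite lattice, possibly with a hard-core constraint. Let $b,c$ be operators on $B,C$ that each lower the particle number by one. Put $J=i(b^\dagger c-c^\dagger b)$, and suppose that*

$$
\beta\langle[J,[H,J]]\rangle\le\tau^2,\qquad\langle(b-c)^\dagger(b-c)\rangle\le\Lambda.
$$

*If $R,\tau>0$ and $0<a\le\Pr(b^\dagger b\ge R)-2\Lambda/R$, then every number-resolving instrument satisfies*

$$
\mathcal N\ge a\ln(aR/\tau). \tag{14}
$$

*Proof.* The state $\rho_s=e^{-isJ}\rho e^{isJ}$ satisfies $S(\rho_s\|\rho)=\frac12\beta s^2\langle[J,[H,J]]\rangle+O(s^3)$. Pinsker's inequality, as $s\to0$, gives $\|[J,\rho]\|_1\le\tau$. The instrument commutes with the rotation. By contractivity of the trace norm, the numbers $\tau_x=\|[J,\rho^x]\|_1$ therefore satisfy $\sum_xp_x\tau_x\le\tau$.

Fix $x$ and take expectations in $\rho^x$. With $P_{\ge m}=\sum_{l\ge m}P_l$, we have

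$$
[P_{\ge m},J]=i\,(b^\dagger cP_{m-1}+c^\dagger bP_m).
$$

The operator $[J,\rho^x]$ is traceless and anti-Hermitian. Hence $j_m=\langle b^\dagger cP_{m-1}+c^\dagger bP_m\rangle$ obeys $|j_m|\le\tau_x/2$.

Put $u_m=\langle b^\dagger bP_m\rangle$ and $e_m=\langle(b-c)^\dagger P_{m-1}(b-c)\rangle\ge0$. Expanding,

$$
e_m=u_m+\langle c^\dagger cP_{m-1}\rangle-j_m.
$$

It follows that $u_m\le e_m+\tau_x/2$, so $u_m\le2e_m$ whenever $u_m>\tau_x$. Moreover $\Lambda_x=\sum_me_m$ has average at most $\Lambda$.

Measure the commuting observables $N_B$ and $b^\dagger b$. Let $\mathcal A_x$ be the event that $b^\dagger b\ge R$ and $u_{N_B}\le\tau_x$. Markov's inequality gives

$$
a_x:=\Pr(\mathcal A_x)\ge\Pr(b^\dagger b\ge R)-2\Lambda_x/R,\qquad\Pr(N_B=m,\mathcal A_x)\le\tau_x/R.
$$

Therefore $S(N_B)\ge a_xS(N_B|\mathcal A_x)\ge a_x\ln(a_xR/\tau_x)$. The log-sum inequality gives $\mathcal N\ge\bar a\ln(\bar aR/\tau)$ with $\bar a=\sum_xp_xa_x\ge a$. The positive part of this expression is nondecreasing in $\bar a$, and $\mathcal N\ge0$. ∎

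### 4.3 The ideal gas at positive temperature

**Theorem 4.3.** *Consider the gas of Section 3 under assumption (G), and measure $N_A$. As $L\to\infty$,*

$$
\begin{aligned}
0<T<T_c:&\qquad I_{\rm B}=\ln N+O(1),&&E_{\rm B}=\tfrac{d-2}{2d}\ln N+O(1),\\
T>T_c:&\qquad I_{\rm B}=\tfrac12\ln N+O(1),&&E_{\rm B}=O(1).
\end{aligned}
$$

*The lower bounds hold for every number-resolving instrument and do not need $B$ and $C$ to be separated.*

The proof has six steps.

*1. Lower bounds below $T_c$.* Let $b,c$ annihilate $f_B,f_C$. Since $f_B-f_C\perp\varphi_0$, Eq. (5) gives

$$
\langle(b-c)^\dagger(b-c)\rangle=N\,\mathbb E_\nu\frac{|\langle f_B-f_C,\psi\rangle|^2}t\le\frac{2\|G\|}Z\lesssim L^2.
$$

Given $\phi$, the number $b^\dagger b$ is binomial with mean $N|\langle f_B,\phi\rangle|^2/t$. By (7), $b^\dagger b\ge R:=\eta N$ outside a negligible event. Equation (12) with $p=q=\frac12$ yields

$$
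\mathcal W\ge\ln(\sqrt N/L)-O(1).
$$

The operator $J$ is the second quantization of $\mathsf j=i(|f_B\rangle\langle f_C|-|f_C\rangle\langle f_B|)$. Since $\|[\mathsf j,[h,\mathsf j]]\|\le4\|h\mathsf j\|\lesssim L^{-2}$, we may take $\tau\asymp\sqrt N/L$. Lemma 4.2 applies with $a=1-O(L^{2-d})$ and gives

$$
\mathcal N\ge\ln(L\sqrt N)-O(1). \tag{15}
$$

By (2) and (3), $I_{\rm B}\ge\ln N-O(1)$ and $E_{\rm B}\ge\ln(\sqrt N/L)-O(1)$.

*2. Lower bound above $T_c$.* Conditioning on $\phi$ can only decrease the entropy of $N_B$. Given $\phi$ and $x$, this number is binomial with $N_D$ trials and success probability $\|\phi_B\|^2/\|\phi_D\|^2$. By (8), its variance is of order $N$ outside a negligible event. Its largest point probability is then $O(N^{-1/2})$. Hence

$$
I_{\rm B}\ge\mathcal N\ge\tfrac12\ln N-O(1). \tag{16}
$$

*3. Tools for the upper bounds.* By (4),

$$
I_{\rm B}\le I(B:C)_\rho+S(N_A). \tag{17}
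$$

Any integer-valued variable $Y$ satisfies $S(Y)\le\ln(1+\mathbb E|Y-y_0|)+O(1)$ for every real $y_0$. Any state of at most $N$ bosons on the torus has mutual information $O(N)$. A negligible set of fields therefore contributes $o(1)$ when (4) is used to bound $I(B:C)_\rho$.

*4. Upper bound above $T_c$.* Let $\Omega$ be the event (8). In (6), use $\pi_n(y)\le y^{-1/2}$ and $Z\asymp N^{-1/2}$. We obtain

$$
\rho^\Omega\lesssim\tilde\rho:=\int\mu(d\phi)\,|\phi_D\rangle\langle\phi_D|.
$$

The projectors $\Pi_M$ drop out because $\tilde\rho$ commutes with $N_D$. By Lemma 3.1, $\tilde\rho\le K\tau_B\otimes\tau_C$ for some states $\tau_B,\tau_C$. Properties 3 and 4 give $I(B:C)_\rho=O(1)$.

The variance of $N_D$ in $\tilde\rho$ is $\operatorname{Tr}(G_D+G_D^2)\lesssim N$. The same domination thus gives $S(N_A)=S(N_D)\le\frac12\ln N+O(1)$. Equation (17) now matches (16).

*5. Upper bound below $T_c$.* We first bound $S(N_A)$. Given $\phi$, the number $N_A$ has variance at most $N$, and its mean differs from $\|\phi_A\|^2$ by at most $|t-N|$. Moreover,

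$$
\|\phi_A\|^2=|z|^2|A|/V+2\operatorname{Re}\big(\bar z\langle(\varphi_0)_A,\psi\rangle\big)+\|\psi_A\|^2.
$$

By the estimates of Section 3.1, each term deviates from a constant by $O(L\sqrt N)$ in mean. Hence

$$
S(N_A)\le\ln(L\sqrt N)+O(1). \tag{18}
$$

To bound $I(B:C)_\rho$, we isolate a fluctuation that acts only in $A$. Let $g=\varphi_0-\kappa_A$, which is orthogonal to $\varphi_0$ and equals $\varphi_0$ on $D$. Put $\sigma^{-2}=\langle g,Qg\rangle$. The upper bound $\langle\kappa_A,Q\kappa_A\rangle\lesssim L^{-2}$ and the spectral gap of $h$ show that $\sigma\asymp L$.

Write $\psi=\xi g+\psi'$ with $\xi=\sigma^2\langle Qg,\psi\rangle$. Under $\mu$, the variable $\xi$ is a complex Gaussian of variance $\sigma^2$, independent of $\psi'$. With $u=z+\xi$, we have

$$
\phi=\psi'+u\varphi_0-\xi\kappa_A.
$$

The measure $\mathfrak m$ is the product of the laws of $\psi'$ and $\xi$ with $d^2u/\pi$. The field $\phi_D$ does not depend on $\xi$.

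Let $y=|\langle f_A,\phi\rangle|^2$. Let $\Omega_j$ be the event that

$$
y\ge\eta N,\qquad|u|\le3\sqrt N,\qquad j\sigma\le|u|<(j+1)\sigma.
$$

By (7) and the Gaussian tail of $\xi$, the complement of $\bigcup_j\Omega_j$ is negligible. Also

$$
\mathbb E_\nu\big||u|-\sqrt{N_0}\big|\le\mathbb E_\nu|\xi|+N_0^{-1/2}\,\mathbb E_\nu\big||z|^2-N_0\big|\lesssim L.
$$

So the label $j$, with one extra value for the complement, has a distribution $r$ with $S(r)=O(1)$.

Fix $u$ and $\psi'$. Then $\|\phi_A\|^2=y+y_0$, where $y_0\ge0$ does not depend on $\xi$. The variable $y$ is the squared modulus of a shifted complex Gaussian of variance $\sigma_1^2\asymp L^2$. Whatever the shift, its density is at most

$$
\frac1{2\pi\sigma_1^2}\int_0^{2\pi}e^{-y\sin^2\theta/\sigma_1^2}d\theta\lesssim\frac1{L\sqrt y}.
$$

Since $\int_0^\infty\pi_n=1$ for every $n$, integrating out $\xi$ in (6) gives

$$
\rho^{\Omega_j}\lesssim\frac1{L\sqrt N}\int_{j\sigma\le|u|<(j+1)\sigma}\frac{d^2u}\pi\ \mathbb E_{\psi'}|\phi_D\rangle\langle\phi_D|.
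$$

The projectors again drop out, since this integral is invariant under a global phase.

Cover the annulus by $n_*\lesssim\sqrt N/L$ discs of radius $\sigma$ with centers $u_i$. On the $i$th disc, $d^2u/\pi$ is at most $e\sigma^2$ times the Gaussian law with mean $u_i$ and variance $\sigma^2$. Under that law, $\phi_D$ is distributed as $(\psi+u_i\varphi_0)_D$ with $\psi\sim\mu$. Lemma 3.1 therefore supplies states $\tau_{B,i},\tau_{C,i}$ with

$$
\rho^{\Omega_j}\lesssim\frac L{\sqrt N}\sum_{i=1}^{n_*}\tau_{B,i}\otimes\tau_{C,i}\le\frac{Ln_*^2}{\sqrt N}\,\bar\tau_B\otimes\bar\tau_C\lesssim\frac{\sqrt N}L\,\bar\tau_B\otimes\bar\tau_C,
$$

where bars denote averages over $i$. Properties 3 and 4 now give

$$
I(B:C)_\rho\le\ln(\sqrt N/L)+2S(r)+O(1).
$$

Together with (17) and (18), this proves $I_{\rm B}\le\ln N+O(1)$.

*6. Entanglement.* Distillable entanglement is at most the relative entropy to any separable state [12]. Since $\mathcal G\rho^x$ is separable, $E_{\rm B}\le\mathcal C\le I_{\rm B}-\mathcal N$. Steps 4 and 5, with (15) and (16), give the remaining upper bounds. ∎

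## 5. QCMI as an Order Parameter for BEC

Reference [1] introduces the ratio $q_{\rm B}=\lim I_{\rm B}/\ln(N_0^C+1)$ and predicts that it is proportional to the condensate fraction. In the setting of Theorem 4.3, $q_{\rm B}=1$ throughout the condensed phase. Temperature and geometry affect only the bounded term.

The QCMI also diverges in the normal phase. Measuring $N_A$ fixes $N_B+N_C$, so ordinary number fluctuations become perfectly anticorrelated. The transition shows up as a jump in the coefficient of $\ln N$:

| Regime | $I_{\rm B}/\ln N$ | $E_{\rm B}/\ln N$ |
|---|---|---|
| $T=0$ | $1$ | $1/2$ |
| $0<T<T_c$ | $1$ | $(d-2)/(2d)$ |
| $T>T_c$ | $1/2$ | $0$ |

The dichotomy sought in [1], logarithmic below $T_c$ and bounded above it, does hold for $E_{\rm B}$.

The equality of the first two QCMI coefficients comes from a cancellation. Long-wavelength thermal modes blur the relative phase and lower $\mathcal C$ by $\ln L$. They also widen the distribution of $N_B$ and raise $\mathcal N$ by the same amount.

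## 6. Applications

### 6.1 Dilute interacting gases

Consider $N$ bosons on the unit three-torus with pair potential $N^2U(N\,\cdot)$, where $U\in L^3$ is nonnegative, radial and compactly supported. In the ground state, the constant mode satisfies $\langle N-\hat n_0\rangle=O(1)$ [13]. Thus $\lambda=O(1)$. For any fixed $B,C$ of positive volume, Theorem 4.1 gives

$$
I_{\rm B}\ge\ln N-O(1),\qquad E_{\rm B}\ge\tfrac12\ln N-O(1).
$$

For randomly placed regions, a positive condensate fraction is enough.

**Corollary 6.1.** *Let the constant mode of a box have condensate fraction $f_0$ in an arbitrary $N$-boson state. Divide the box into $V\asymp N$ equal cells. Let $B,C$ be disjoint, uniformly random sets of $m<V/2$ cells each. For any number-resolving instruments, the average of $I_{\rm B}$ over the placement is at least $f_0\ln m-O(1)$.*

*Proof.* The functions that are constant on cells and orthogonal to $\varphi_0$ form a space of dimension $V-1$. Permutations of the cells act irreducibly on it. The projector onto the plane defining $\lambda$ therefore averages to $2/(V-1)$ times the identity on this space. Hence $\mathbb E\lambda\le2N/(V-1)$. Finally, $w=m/(2V)$, and the last expression in (10) is convex and decreasing in $\lambda$. ∎

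For cubic cells and $m=o(\sqrt N)$, the smallest distance between chosen cells, in units of the cell side, tends to infinity in probability. The preprints [14] prove a positive condensate fraction in the constant mode for the three-dimensional hard-sphere gas in the thermodynamic limit. They cover small fixed density, both in the ground state and at a small positive temperature. Corollary 6.1 then gives a logarithmic divergence for that gas.

### 6.2 Hard-core bosons

Let $H=-\sum_{\langle xy\rangle}(a_x^\dagger a_y+\text{h.c.})$ on a torus of even side $L$, with at most one boson per site. This is the spin-$\frac12$ XY model. Let $\langle\cdot\rangle_\beta$ be its Gibbs state at zero chemical potential. At $\beta=\infty$ this is the unique ground state, which has $N=V/2$ [17]. We use three published facts.

- *Condensation.* We have $\langle\hat n_0\rangle_\beta\gtrsim V$ for $d\ge3$ and $\beta>\beta_0(d)$ [15], and for $d\ge2$ and $\beta=\infty$ [16].
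- *Infrared bound.* Each momentum $k\ne0$ has occupation $\lesssim(\beta\epsilon_k)^{-1}+\epsilon_k^{-1/2}$ [15, 16].
- *Lee–Yang property.* If $Y$ is the average of $S^1_x=(a_x+a_x^\dagger)/2$ over a set of sites, then $t\mapsto\langle e^{itY}\rangle_\beta$ has only real zeros. This follows from the Suzuki–Fisher theorem [18] in the form given in [19]. The Gibbs state is a Lee–Yang tensor in the $S^1$ basis, and this property survives partial traces, nonzero limits and contraction with $\operatorname{diag}(1,s)$ for $|s|<1$. Spin-flip symmetry covers $|s|>1$.

**Theorem 6.2.** *Let $B$ and $C$ contain cubes of side $\delta L$, and use any number-resolving instrument.*

*(i) For the ground state in $d\ge2$,*
$$
I_{\rm B}\ge(d-1-o(1))\ln L,\qquad E_{\rm B}\ge\big(\tfrac{d-1}2-o(1)\big)\ln L.
$$

*(ii) For $d\ge3$ and fixed $\beta_0<\beta<\infty$, the canonical states satisfy*
$$
I_{\rm B}\ge(d-1-o(1))\ln L,\qquad E_{\rm B}\ge\big(\tfrac{d-2}2-o(1)\big)\ln L
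$$
*for all $N$ outside a set whose probability under $\langle\cdot\rangle_\beta$ tends to zero.*

*Proof.* We view hard-core states as states of the full Fock space. Let $b,c$ annihilate the constant modes of two such cubes, each with $v\asymp V$ sites. Let $\tilde b,\tilde c$ be their restrictions to the hard-core space. The one-particle density matrix is diagonal in momentum, so the first two facts give

$$
\langle b^\dagger b\rangle_\beta\gtrsim V,\qquad\langle(b-c)^\dagger(b-c)\rangle_\beta\lesssim L^2/\beta+L. \tag{19}
$$

*1. The condensate is present with probability tending to one.* We use Lee–Yang zeros to constrain a limit law, an idea that goes back to Newman [20].

The normally ordered moments of $b$ and $\tilde b$ agree. Also $\|\tilde b\|\le\sqrt v$ and $\|[\tilde b,\tilde b^\dagger]\|\le1$. Every sequence of sizes therefore has a subsequence along which $b^\dagger b/v$ and $\tilde b^\dagger\tilde b/v$ converge in distribution to the same variable $r^2\in[0,1]$. By (19), $\mathbb Er^2>0$.

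Let $Y=(\tilde b+\tilde b^\dagger)/(2\sqrt v)$. By phase invariance, its odd moments vanish and its even moments tend to $4^{-l}\binom{2l}l\mathbb Er^{2l}$. Hence, locally uniformly in $\mathbb C$,

$$
\langle e^{itY}\rangle_\beta\to\Phi(t)=\mathbb E\,J_0(tr),
$$

where $J_0$ is the Bessel function. By Hurwitz's theorem, $\Phi$ has only real zeros.

Suppose that $\Pr(r=0)>0$. Then $\Phi(t)$ tends to this positive number as $t\to\pm\infty$, so $\Phi$ has finitely many zeros. An even entire function of exponential type with finitely many zeros is a polynomial. Since $\Phi$ is bounded on $\mathbb R$, it is constant, which contradicts $\mathbb Er^2>0$.

Thus, with $R=V/\ln L$, both $\Pr(b^\dagger b<R)$ and $\Pr(\tilde b^\dagger\tilde b<R)$ tend to zero.

*2. Ground state.* Equations (12) and (19) give $2\mathcal W\ge(1-o(1))\ln(R/L)-O(1)$. With (2) and (3), this proves (i).

*3. Positive temperature.* The state $\langle\cdot\rangle_\beta$ is a mixture of canonical states. By Markov's inequality, for all $N$ outside a set of vanishing probability, the canonical state has $\langle(b-c)^\dagger(b-c)\rangle\le L^2\ln L$ and the two probabilities in Step 1 are $o(1)$. For these $N$, Eq. (12) gives $\mathcal W\ge(\frac{d-2}2-o(1))\ln L$.

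We apply Lemma 4.2 to $\tilde b,\tilde c$. Here $J$ is $v^{-1}$ times a sum of two-site operators of norm one, and each site occurs in at most $v$ of them. A bond of $H$ fails to commute with at most $2v$ terms, and each resulting commutator with at most $3v$ terms. The double commutator is therefore $O(1)$ per bond, so we may take $\tau\asymp\sqrt V$. Since $a=1-o(1)$, we obtain $\mathcal N\ge(\frac d2-o(1))\ln L$. Equations (2) and (3) prove (ii). ∎

For $d\ge3$, the coefficient of $\ln N$ in this QCMI bound is $(d-1)/d\ge2/3$. It exceeds every value of $\alpha$ in (1).

## 7. Discussion

*(i) Sharpness.* Matching upper bounds are proved for the ideal gas: at $T=0$, and at $0<T\ne T_c$ for separated regions when $N_A$ is measured. We do not treat $T=T_c$, nor upper bounds for site-resolved imaging at positive temperature.

*(ii) Interacting gases.* The results of Section 6 are lower bounds. The coefficient $\frac{d-1}2$ in Theorem 6.2(i) agrees with the Goldstone coefficient of [6], but we do not prove that it is attained. For the hard-sphere gas with compact macroscopic regions, Theorem 4.1 needs a power-saving bound on $\lambda$, which we do not supply.

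*(iii) Fixed particle number.* The splitting (2) requires each outcome to fix $N_B+N_C$. This is the setting of $N$ identical bosons adopted in [1]. It is responsible both for the entanglement at positive temperature and for the logarithm in the normal phase.

## 8. Conclusions

The bosonic QCMI obeys an explicit lower bound with prefactor 1 that requires no assumption on the Hamiltonian. In the thermal ideal gas, it equals $\ln N+O(1)$ below $T_c$ and $\frac12\ln N+O(1)$ above $T_c$. This raises the prefactor of [1] to its optimal value and corrects its statement about the normal phase. The same inequalities give logarithmic QCMI and logarithmic distillable entanglement between distant regions of interacting Bose gases, including hard-core bosons at positive temperature.
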